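# Noether's inequality for stable surfaces and the moduli of the extremal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp inequality $K_X^2\ge (4p_g(X)-7)/21$ for all stable surfaces that carry a canonical curve, with no assumption on normality or on the Cartier index. We classify the surfaces attaining equality. For every $p_g\ge2$ they form a connected component of the KSBA moduli space, whose normalization is the quotient of a product of weighted projective spaces by an involution.

## 1. Introduction

A *canonical curve* on a stable surface $X$ is the zero locus of a section of $\omega_X$ that vanishes identically on no irreducible component. It exists exactly when the canonical map is defined at every generic point of $X$. For irreducible $X$, this just means $p_g(X)>0$. In this paper we find the Noether line for stable surfaces with a canonical curve, and describe all such surfaces on that line.

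### 1.1. Background

Minimal surfaces of general type satisfy $K^2\ge 2p_g-4$, and Horikawa [Hor] classified those attaining equality. The KSBA moduli space [KSB, Kol23] raises the same two problems for stable surfaces.

Much is known for irreducible surfaces. Tsunoda–Zhang [TZ] proved a logarithmic Noether inequality of slope one. Akaike–Enokizono–Hattori–Koto [AEHK] used a log Noether inequality to classify the smoothable normal stable surfaces with $K^2=2p_g-4$, and stratified the normal locus of their moduli space. For Gorenstein stable surfaces, Liu–Rollenske [LR] proved $K^2\ge p_g-2$ without assuming irreducibility.

Reducible surfaces of higher index behave differently. Liu [Liu] proved that $K^2\ge p_g/143$ for every stable surface. By gluing components of small volume, he also showed that no inequality of slope one holds. To our knowledge, no sharp Noether line was known in this setting.

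### 1.2. Main results

**Question 1.1.**

1. What is the sharp Noether inequality for stable surfaces with a canonical curve?
2. Which surfaces attain it?
3. What is their moduli space, including all degenerations?

#### 1.2.1. The inequality

**Theorem 1.2.** *Let $X$ be a stable surface with a canonical curve. Then*
$$K_X^2\ \ge\ \frac{4p_g(X)-7}{21}.$$

#### 1.2.2. Classification of the extremal surfaces

The extremal surfaces are built from two kinds of blocks.

A *cap* is a hypersurface in $\mathbb P(1,6,14,21)$, with coordinates $z,t,x,y$, of the form
$$y^2=x^3+t^7+\sum_{i=0}^4a_{28-6i}\,t^ixz^{28-6i}+\sum_{i=0}^5a_{42-6i}\,t^iz^{42-6i},\tag{1.1}$$
where the $a_j$ are not all zero. Its boundary is the curve $z=0$.

Next, give $\mathbb P(1,2,3,6)$ the coordinates $z,x,y,u$. For constants $b_j$, not all zero, put
$$f=y^2-x^3-b_4xz^4-b_6z^6,\qquad q=b_7xy+b_8x^2z+b_9yz^2+b_{10}xz^3+b_{12}z^5,$$
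and $v=f-u$. Consider the hypersurface
$$uv=z^7q.\tag{1.2}$$
A *link* is its strict transform under the blow-up of $P=(0:1:1:0)$ with weights $\operatorname{wt}(u,v,z)=(7,7,2)$. Its boundary is the strict transform of $z=0$, which has two components. A link is reducible if and only if $q=0$.

Every boundary curve of a block is a $\mathbb P^1$ through three quotient singularities of orders $2,3,7$. There is therefore exactly one way to glue two such curves. A *chain of length $p\ge2$* is obtained by gluing in a row a cap, $p-2$ links, and a second cap.

**Theorem 1.3.** *Equality holds in Theorem 1.2 if and only if $X$ is a chain. A chain of length $p$ has $p_g=p$. In particular, Theorem 1.2 is sharp for every $p_g\ge2$.*

#### 1.2.3. The KSBA moduli space

Give $a_j$ and $b_j$ weight $j$. The parameters define points of
$$\mathbb P_{\rm cap}=\mathbb P(4,10,12,16,18,22,24,28,30,36,42),\qquad \mathbb P_{\rm link}=\mathbb P(4,6,7,8,9,10,12).$$

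**Theorem 1.4.** *Let $p\ge2$. The stable surfaces with a canonical curve, $p_g=p$ and $K^2=(4p-7)/21$ form a connected component $N_p$ of the KSBA moduli space. There is a bijective morphism*
$$\bigl(\mathbb P_{\rm cap}\times\mathbb P_{\rm link}^{\,p-2}\times\mathbb P_{\rm cap}\bigr)/\iota\longrightarrow N_p,$$
*where $\iota$ reverses the order of the factors. Hence $N_p$ is irreducible of dimension $6p+8$, and this morphism is the normalization of $(N_p)_{\rm red}$.*

#### 1.2.4. Arbitrary stable surfaces

**Theorem 1.5.**

1. *Every stable surface with $p_g\ge2$ satisfies $K^2\ge p_g/42$. Equality holds exactly for the chains of length two.*
2. *For every $p\ge3$ there is a stable surface with $p_g=p$ and $K^2=(13p-21)/105$.*

By (1), the least volume of a stable surface with $p_g\ge2$ is $1/21$. The entire moduli space with $(K^2,p_g)=(1/21,2)$ is $N_2$, with normalization $\operatorname{Sym}^2\mathbb P_{\rm cap}$. By (2), the hypothesis of Theorem 1.2 cannot be dropped.

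### 1.3. Trees in canonical curves

A component of $X$ can contribute one to $p_g$ and only $1/42$ to $K^2$. We show that a component must be larger if it has several neighbors. Its boundary curves can be joined by a tree of curves inside a canonical curve. Adding this tree to the boundary gives a nef divisor, and intersecting that divisor with the canonical curve bounds the volume from below. These bounds add up over the dual graph of $X$.

In the equality case, the tree is a path whose interior can be contracted. The log canonical ring of the contraction then gives the equations of the blocks.

### 1.4. Relation to other works and further questions

The caps are classical. They compactify the negative weight deformations of the singularity $E_{12}$, studied by Brieskorn [Bri]. The space $\mathbb P_{\rm cap}$ also occurs in the work of Alexeev–Liu–Schütt [ALS] on stable surfaces with $p_g=1$ and $K^2=1/143$. Lemma 3.1 is a weak form of the inequality of [TZ]. The construction in Section 7 uses the four-line method of Alexeev–Liu [AL]. See [LS] for recent work on minimal volumes of pairs with reduced boundary.

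We do not determine the optimal asymptotic slope for surfaces without a canonical curve. Theorem 1.5 places it between $1/42$ and $13/105$. Also, chains violate the classical Noether inequality and so are not smoothable. Our results do not describe the non-normal limits of smooth Horikawa surfaces.

**Question 1.6.** Does every stable surface satisfy $K^2\ge(13p_g-21)/105$?

### 1.5. Structure of the paper

Section 2 fixes notation. Section 3 proves Theorem 1.2. Section 4 shows that chains are stable, and Section 5 completes the proof of Theorem 1.3. Theorems 1.4 and 1.5 are proved in Sections 6 and 7.

## 2. Preliminaries

### Notations and convention

The ground field is $\mathbb C$. A *stable surface* is a connected projective slc surface with ample canonical class. A *stable pair* $(Y,D)$ consists of a normal irreducible projective surface and a reduced divisor such that $(Y,D)$ is lc and $K_Y+D$ is ample.

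For a stable pair, let $\pi\colon S\to Y$ be the minimal resolution, and write
$$H:=\pi^*(K_Y+D)=K_S+B.$$
Then $B\ge0$. We identify curves on $Y$ with their strict transforms. For an irreducible curve $\Gamma\subset S$, put
$$\alpha(\Gamma)=1-\operatorname{coeff}_\Gamma B\in[0,1].$$

Let $G\in|K_Y+D|$ and put $m(\Gamma)=\operatorname{coeff}_\Gamma\pi^*G$. The corresponding rational $2$-form has divisor $\pi^*G-B$ on $S$. Hence $m(\Gamma)+\alpha(\Gamma)$ is an integer, and so
$$m(\Gamma)+\alpha(\Gamma)\ge1\quad\text{whenever } m(\Gamma)>0.\tag{2.1}$$
The form has zero residue along a component $C$ of $D$ if and only if $C\subset G$.

### 2.1. Adjunction

Let $\Phi=\{1-1/n:n\ge1\}\cup\{1\}$, and let $C$ be a component of $D$. By the classification of lc surface pairs with reduced boundary [KM, Theorem 4.15], every curve meeting $C$ on $S$ has its coefficient in $B$ in the set $\Phi$. Moreover, $D$ has at most two branches at any point. Where it has two, $(Y,D)$ is analytically a toric surface with its full boundary.

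For a finite sum $\sigma$ of elements of $\Phi$, we have
$$\sigma>0\Rightarrow\sigma\ge\tfrac12,\qquad \sigma>1\Rightarrow\sigma\ge1+\tfrac16,\qquad \sigma>2\Rightarrow\sigma\ge2+\tfrac1{42}.\tag{2.2}$$
The last bound is attained only by $\frac12+\frac23+\frac67$. Therefore
$$H\cdot C=2p_a(C)-2+(B-C)\cdot C\ \ge\ \tfrac1{42}.\tag{2.3}$$
If equality holds, we say that $C$ has *type $(2,3,7)$*. Then $C\cong\mathbb P^1$ meets no other component of $D$, and it passes through exactly three singular points of $Y$. These are cyclic quotient singularities of orders $2,3,7$ at which $(Y,D)$ is plt.

### 2.2. Gluing and vanishing

We use the following results.

- **Gluing** [Kol13, Theorem 5.13]. Giving a possibly disconnected stable surface is equivalent to giving finitely many stable pairs $(Y_i,D_i)$ and a generically free involution of the normalization of $\bigsqcup D_i$ that preserves the different.
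- **Canonical forms** [Kol13, Proposition 5.8]. The sections of $\omega_X$ are the tuples $s_i\in H^0(K_{Y_i}+D_i)$ whose residue is anti-invariant under this involution.
- **Vanishing** [Fuj, Theorem 1.7]. Let $(Y,\Delta)$ be a projective lc pair and $N$ a $\mathbb Q$-Cartier Weil divisor. If $N-(K_Y+\Delta)$ is ample, then $H^1(Y,N)=0$.
- **Base change** [Kol23, Corollary 2.69]. In a family of stable surfaces, the direct image of the relative dualizing sheaf is locally free and commutes with base change.

## 3. Geography of stable surfaces

### 3.1. An inequality for stable pairs

Fix a stable pair $(Y,D)$ and a subspace $V\subset H^0(K_Y+D)$ of dimension $p\ge1$. Let $G$ be the divisor of a general element of $V$.

If $p\ge2$, write $\pi^*G=M+Z$, where $M$ is the moving part and $Z\ge0$ is the fixed $\mathbb Q$-divisor. By Bertini's theorem there are two cases.

- *Surface case.* We have $p\ge3$, the curve $M$ is irreducible, and $H\cdot M\ge M^2\ge p-2$.
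- *Pencil case.* The divisor $M$ is a sum of at least $p-1$ distinct irreducible curves $F_j$, which are nef and numerically equivalent.

**Lemma 3.1.** *Let $p\ge2$. In the pencil case, $H\cdot F_j\ge\frac13$. In both cases, $H^2\ge\frac{p-1}3$.*

*Proof.* Since $H^2\ge H\cdot M$, it suffices to prove the first assertion. Put $F=F_j$. If $F^2>0$, then $H\cdot F\ge F^2\ge1$.

Otherwise $Z\cdot F=H\cdot F>0$. So $F$ meets a component $\Gamma$ of $Z$, and $H\cdot F\ge m(\Gamma)$. If $\Gamma$ is not $\pi$-exceptional, then $m(\Gamma)\ge1$. If it is exceptional with $\Gamma^2=-e$, then
$$0=\pi^*G\cdot\Gamma\ge1-e\,m(\Gamma),\qquad 0=(K_S+B)\cdot\Gamma\ge-2+e\,\alpha(\Gamma).$$
Thus $\alpha(\Gamma)\le2m(\Gamma)$, and (2.1) gives $m(\Gamma)\ge\frac13$. ∎

Now *mark* $k\ge1$ components of $D$. Let $k_0$ be the number of marked curves not contained in $G$. Let $p^\circ$ be the dimension of the space of forms in $V$ with zero residue along all marked curves. Since $G$ is general, $k_0=0$ if and only if $p^\circ=p$.

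We call these data *transparent* if $p=1$ and $k_0\ge2$. Their *weight* is
$$w=\begin{cases}0&\text{if they are transparent,}\\ \frac12(p+p^\circ)&\text{otherwise.}\end{cases}$$
For $p=1$ we have $2w=\max\{2-k_0,0\}$.

**Proposition 3.2.** *We have*
$$H^2\ \ge\ \frac4{21}w+\frac{k-2}6.$$
*If equality holds, then $p=1$ and $(k,k_0)$ is $(1,0)$, $(2,0)$ or $(2,1)$.*

The proof rests on the following construction.

**Construction 3.3.** Assume $k\ge2$. The support of $\pi^*G$ is connected, since $G$ is ample. Choose a spanning tree in the intersection graph of its components. Each marked curve not contained in $G$ meets some component of $\pi^*G$; attach it to one such component as a leaf. Then delete unmarked leaves until none is left.

The resulting tree $T$ contains all marked curves, and all its leaves are marked. The marked curves not contained in $G$ are leaves. Write $d(\Gamma)$ for the valence in $T$, and put
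$$\delta(\Gamma)=\begin{cases}d(\Gamma)-1&\text{if $\Gamma$ is marked,}\\ d(\Gamma)-2&\text{if $\Gamma\in T$ is unmarked,}\\0&\text{if }\Gamma\notin T.\end{cases}$$
Then $\delta\ge0$ and $\sum_\Gamma\delta(\Gamma)=k-2$. Finally, set
$$A=\sum_{\Gamma\in T}\alpha(\Gamma)\Gamma,\qquad B^+=B+A,\qquad L=H+A=K_S+B^+,$$
and
$$\theta(\Gamma)=m(\Gamma)\,L\cdot\Gamma+\operatorname{coeff}_\Gamma(\pi^*G-A)\;H\cdot\Gamma .$$
Since $\pi^*G\equiv H$, we have
$$\sum_\Gamma\theta(\Gamma)=H\cdot L+H\cdot(H-A)=2H^2.\tag{3.1}$$

**Lemma 3.4.** *The divisor $L$ is nef and $\pi^*G\ge A$. Moreover:*

1. *$\theta(\Gamma)\ge\frac12\delta(\Gamma)$ for every $\Gamma$.*
2. *$\theta(C)\ge\frac16+\frac1{42}=\frac4{21}$ for every leaf $C$ contained in $G$. There are at least $2-k_0$ such leaves.*
3. *$\theta(\Gamma)\ge2m(\Gamma)\,H\cdot\Gamma$ if $\Gamma\notin T$.*

*Proof.* Every $\Gamma\in T$ has coefficient one in $B^+$, so
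$$L\cdot\Gamma=2p_a(\Gamma)-2+(B^+-\Gamma)\cdot\Gamma\ \ge\ d(\Gamma)-2.\tag{3.2}$$
The components of $A$ are unmarked and hence are not leaves. So $L$ is nonnegative on them. On any other curve, $L\cdot\Gamma\ge H\cdot\Gamma$. This proves nefness and (3).

For $\pi$-exceptional $\Gamma$ we have $(\pi^*G-A)\cdot\Gamma=-L\cdot\Gamma\le0$. Also $G\ge\pi_*A$, since $G$ is integral. The negativity lemma gives $\pi^*G\ge A$. Together with (2.1), this shows that $m(\Gamma)\ge\frac12$ for every unmarked $\Gamma\in T$. So (3.2) proves (1) for these curves. Assertion (1) is also clear whenever $\delta(\Gamma)=0$.

It remains to treat a marked curve $C\subset G$. Here $m(C)\ge1$ and $L\cdot C\ge H\cdot C>0$. By (3.2) and Section 2.1, $L\cdot C$ equals $d(C)-2$ plus a sum of elements of $\Phi$. By (2.2), it is at least $\frac16$ if $d(C)=1$, and at least $\frac12$ if $d(C)=2$. If $d(C)\ge3$, it is at least $d(C)-2\ge\frac12\delta(C)$. This proves (1), and (2) follows using (2.3). ∎

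*Proof of Proposition 3.2.*

**Step 1: $k=1$.** If $p\ge2$, Lemma 3.1 gives $H^2\ge\frac{p-1}3>\frac{4p}{21}-\frac16$. If $p=k_0=1$, the claimed lower bound is negative. If $p=1$ and $k_0=0$, the marked curve $C$ lies in $G$, and
$$H^2=H\cdot\pi^*G\ge H\cdot C\ge\tfrac1{42}=\tfrac4{21}-\tfrac16.$$

**Step 2: $k\ge2$ and $p=1$.** Leaves have $\delta=0$, so (3.1) and Lemma 3.4 give
$$H^2\ge\frac4{21}w+\frac{k-2}4.$$
The claimed inequality follows. It is strict if $k\ge3$. It is also strict if $k=2$ and $w=0$, because $H^2>0$.

**Step 3: $k\ge2$, surface case.** If $M\notin T$, then $\theta(M)\ge2(p-2)$ by Lemma 3.4 (3). If $M\in T$, then
$$\theta(M)\ge L\cdot M\ge H\cdot M+M^2\ge2(p-2),$$
and also $\theta(M)\ge\delta(M)$ by (3.2). In either case $\theta(M)\ge\frac13\delta(M)+\frac43(p-2)$. Since $p\ge3$,
$$H^2\ge\frac{k-2}6+\frac23(p-2)>\frac{k-2}6+\frac{4p}{21}.$$

**Step 4: $k\ge2$, pencil case.** Put $r=p-1\ge1$. If $k_0\ge1$, then $w\le r+\frac12$, and hence
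$$\frac r3>\frac4{21}w.\tag{3.3}$$
With Lemma 3.1, this settles the case $k=k_0=2$, which we now exclude.

We claim that $\theta(F_j)\ge\frac13\delta(F_j)+\frac23$ for all $j$. For $F_j\notin T$ this follows from Lemmas 3.1 and 3.4 (3). For $F_j\in T$ we have $L\cdot F_j\ge\delta(F_j)$, so it suffices to show $L\cdot F_j\ge1$. This is clear if $d(F_j)\ge3$.

If $d(F_j)=2$, then some neighbor $\Gamma$ of $F_j$ lies in $\pi^*G$. Otherwise both neighbors would be marked leaves outside $G$, giving $k=k_0=2$. As $F_j$ is nef, (2.1) yields
$$L\cdot F_j=(\pi^*G+A)\cdot F_j\ge m(\Gamma)+\alpha(\Gamma)\ge1.$$
This proves the claim. By (3.1),
$$H^2\ge\frac{k-2}6+\frac r3+\frac2{21}\max\{2-k_0,0\}.$$
If $k_0\ge1$, we conclude by (3.3). If $k_0=0$, we use $\frac r3+\frac4{21}>\frac4{21}(r+1)$. ∎

### 3.2. Summation over the dual graph

Let $X$ be a reducible stable surface with normalization $\bigsqcup(Y_i,D_i)$. Its *dual graph* $\mathcal G$ has a vertex for each $Y_i$, and an edge for each irreducible double curve lying on two different components. It has no loops. It is connected because $X$ is connected and $S_2$.

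Mark the $k_i$ components of $D_i$ that correspond to edges. Let $V_i$ be the image of $V=H^0(X,\omega_X)$ in $H^0(K_{Y_i}+D_i)$. Let $\mathcal G'$ be the full subgraph on the vertices with $V_i\ne0$. At these vertices, Section 3.1 defines $p_i$, $p_i^\circ$ and $w_i$.

**Lemma 3.5.** $\displaystyle p_g(X)\le\sum_{i\in\mathcal G'}w_i+b_1(\mathcal G').$

*Proof.* The subspaces $V_i^*$ span $V^*$. For an edge $e$, let $W_e\subset V^*$ be the annihilator of the forms with zero residue along $e$. The residues on the two sides are opposite, so $W_e\subset V_i^*$ for both endpoints $i$. The space $W_i=\sum_{e\ni i}W_e$ has dimension $p_i-p_i^\circ$. Putting $W=\sum_eW_e$, we obtain
$$p_g(X)\le\dim W+\sum_ip_i^\circ.\tag{3.4}$$

Choose a basis of $W$ consisting of elements of the spaces $W_e$. For a basis element $\phi$, let $\mathcal G_\phi\subset\mathcal G'$ consist of the edges with $\phi\in W_e$ and their endpoints. A vertex $i$ lies on at most $p_i-p_i^\circ$ of these graphs. Hence the number of $\phi$ for which $\mathcal G_\phi$ has at least two non-transparent vertices is at most
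$$\frac12\sum_{i\text{ non-transparent}}(p_i-p_i^\circ).$$

A transparent vertex lies on at most one $\mathcal G_\phi$, and has valence at least two there. For each remaining $\phi$, the graph $\mathcal G_\phi$ therefore has at most one leaf, and so contains a cycle. Every edge of this cycle has a transparent endpoint. The cycles for different $\phi$ are thus edge-disjoint, and there are at most $b_1(\mathcal G')$ of them.

Transparent vertices have $p_i^\circ=0$, so (3.4) gives the lemma. ∎

*Proof of Theorem 1.2.* If $X$ is irreducible, the inequality is strict. This is trivial for $p_g=1$, and follows from Lemma 3.1 applied to the normalization for $p_g\ge2$.

If $X$ is reducible, the hypothesis says that $\mathcal G'=\mathcal G$. Put $b=b_1(\mathcal G)$, so that $\sum(k_i-2)=2b-2$. Proposition 3.2 and Lemma 3.5 give
$$K_X^2\ \ge\ \frac4{21}\bigl(p_g(X)-b\bigr)+\frac{b-1}3\ =\ \frac{4p_g(X)-7}{21}+\frac b7.\tag{3.5}$$
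∎

## 4. Caps and links

**Proposition 4.1.** *A cap $(Y,C)$ is a stable pair with $K_Y\sim0$ and $(K_Y+C)^2=\frac1{42}$. The curve $C$ has type $(2,3,7)$.*

*Proof.* The curve $C=\{y^2=x^3+t^7\}\subset\mathbb P(6,14,21)$ is quasi-smooth and rational. It meets the singular locus of the ambient space in three points, of orders $2,3,7$. Adjunction gives $K_Y\sim0$, and $C$ is ample with $C^2=42/(6\cdot14\cdot21)=\frac1{42}$.

The complement of $C$ is a Weierstrass surface $y^2=x^3+g(t)x+h(t)$. Here $\deg g\le4$, and $h$ is monic of degree $7$ with no $t^6$ term. Over a point where $\operatorname{ord}g\le3$ or $\operatorname{ord}h\le5$, the singularities are Du Val. Over any other point with $\operatorname{ord}g=4$ or $\operatorname{ord}h=6$, the singularity is simple elliptic or a cusp, of type $T_{2,3,n}$. The remaining possibility forces $g=0$ and $h=t^7$, which is excluded. ∎

**Proposition 4.2.** *A link $(Y,D)$ is an slc pair, and $K_Y+D$ is ample with $(K_Y+D)^2=\frac4{21}$. Its boundary consists of two curves of type $(2,3,7)$, and $\omega_Y$ has a section that vanishes on no component. The link is normal if $q\neq0$, and has two components if $q=0$.*

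*Proof.* Let $\overline Y$ be the hypersurface (1.2), let $\mu\colon Y\to\overline Y$ be the blow-up, and let $R$ be the exceptional curve. We examine three regions.

**Along $z=0$, away from $P$.** This locus is the disjoint union of the curves $z=u=0$ and $z=v=0$. The $u$-derivative of the equation is $v-u\ne0$. So the pair is locally isomorphic to $(\mathbb P(1,2,3),\{z=0\})$, and each curve has one point of order $2$ and one of order $3$.

**Along $R$.** After dividing by powers of $y/x$, the functions $u,v,z$ are local coordinates at the smooth point $P$ of the ambient space.

In the chart $(u,v,z)=(e^7,e^7v',e^2z')$ the equation is $v'=z'^7q$. Thus $Y$ is locally $\mathbb C^2_{e,z'}/\frac17(-1,2)$, with $D=\{z'=0\}$ and $R=\{e=0\}$. The $v$-chart is symmetric.

In the chart $(u,v,z)=(e^7u',e^7v',e^2)$, the surface is
$$\{u'v'=q\}\big/\tfrac12(1,1,1).$$
Upstairs, the Cartier divisor $e=0$ is the curve $u'v'=b_7$, which is at worst nodal. So the surface upstairs has only $A_n$ or normal crossing singularities along it. The group acts freely off the origin, and the quotient is slc.

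**The affine part $z=1$.** With $s=u-v$, the equation becomes
$$s^2=F(x,y):=f^2-4q.$$
If $q=0$, this consists of two planes glued along a smooth or nodal cubic, and is slc.

Let $q\ne0$. For the weights $(2,3)$, the leading form of $F$ is the square of the irreducible polynomial $y^2-x^3$. A repeated factor would give $F=f_1^2$, where $f_1$ has leading form $y^2-x^3$. Then $(f-f_1)(f+f_1)=4q$, which is impossible because $\deg q\le5$. So $F$ is squarefree.

The discriminant of the monic quartic $F$ with respect to $y$ is homogeneous of weight $36$ in $x$ and the $b_j$. For $q=0$ the quartic has two double roots, so the discriminant lies in the ideal $(b_7,b_8,b_9,b_{10},b_{12})^2$. Its degree in $x$ is therefore at most $(36-14)/2=11$.

At a singular point $(x_0,y_0)$ of $F=0$, the local intersection number of $F$ and $F_y$ equals the Milnor number plus $\operatorname{ord}_{y_0}F(x_0,y)-1$. The Milnor number is thus at most $10$. By Arnold's classification [AGV], the corresponding double point is Du Val or of type $T_{2,4,4}$, $T_{2,4,5}$ or $T_{2,3,6}$. These are all lc.

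This proves the assertions on singularities. Adjunction gives $K_{\overline Y}\sim0$. The ambient blow-up has discrepancy $15$, and the equation has weight $14$. Hence $K_Y\sim R$, which provides the required section.

Since $\mu^*\mathcal O(1)\sim_{\mathbb Q}D+2R$, we have
$$K_Y+D\sim D+R\sim_{\mathbb Q}\mu^*\mathcal O(1)-R,\qquad (K_Y+D)^2=\frac{12}{36}-\frac{14}{98}=\frac4{21}.$$
This divisor has degree $\frac1{42}$ on the components of $D$. It is positive on those of $R$ because $-R$ is $\mu$-ample. It is positive on every other curve because $Y\setminus(D\cup R)$ is affine. Being effective, it is ample by the Nakai–Moishezon criterion. ∎

We call a component of a link with $q=0$ a *half-link*, and include the double curve $f=0$ in its boundary. It is the blow-up of $\mathbb P(1,2,3)$ at the point $f=z=0$ with $\operatorname{wt}(f,z)=(7,2)$.

**Corollary 4.3.** *A chain of length $p$ is a stable surface with a canonical curve, $p_g=p$ and $K^2=(4p-7)/21$.*

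*Proof.* Stability follows from the gluing theorem, and $K^2=\frac2{42}+\frac{4(p-2)}{21}$. The canonical form of each block has zero residue along the boundary of that block, so it extends by zero to the chain. These $p$ forms are independent, and their sum defines a canonical curve. Theorem 1.2 gives $p_g\le p$. ∎

## 5. Classification of the extremal surfaces

### 5.1. Log canonical rings

**Lemma 5.1.** *Let $(Y,D)$ be a stable pair with log canonical ring $\mathcal R$. Let $z\in\mathcal R_1$ have divisor $G\le D$.*

1. *If $G$ has type $(2,3,7)$, then $\mathcal R/(z)\cong\mathbb C[t,x,y]/(y^2-x^3-t^7)$, with generators of degrees $6,14,21$.*
2. *Suppose that $G\cong\mathbb P^1$, that its different has coefficients $\frac12,\frac23,1$, and that another component of $D$ passes through the last point $P$. Then $\mathcal R/(z)\cong\mathbb C[x,y]$, with degrees $2,3$.*
3. *If $G$ is the union of two such curves meeting at $P$, then $\mathcal R/(z)\cong\mathbb C[x,y,u]/\bigl(u(y^2-x^3-u)\bigr)$, with degrees $2,3,6$.*

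*Proof.* Consider the exact sequence
$$0\to\mathcal O_Y((n-1)G)\xrightarrow{\ z\ }\mathcal O_Y(nG)\to\mathcal Q_n\to0.$$
The pair $(Y,D-G)$ is lc and $K_Y+D-G\sim0$. The vanishing theorem therefore gives $(\mathcal R/(z))_n=H^0(\mathcal Q_n)$ for $n\ge2$.

Along $G$, the pair $(Y,D)$ is locally a cyclic quotient of a normal crossing pair. Taking invariants shows that, in (1) and (2),
$$\mathcal Q_n=\mathcal O_G(\lfloor n(K_G+\operatorname{Diff})\rfloor).$$
In (3), a section is a pair of such sections with the same value at $P$, where $K_Y+D$ is Cartier. In all cases $H^0(\mathcal Q_1)=0$.

We obtain in (1) the classical canonical ring of the $(2,3,7)$ orbifold. In (2) we obtain the ring of modular forms of level one. After scaling $x$ and $y$, the forms vanishing at $P$ are the multiples of $f_0=y^2-x^3$. The ring in (3) is the fiber product of two copies of $\mathbb C[x,y]$ over $\mathbb C[x,y]/(f_0)$. It is generated by $x$, $y$ and $u=(0,f_0)$, with the stated relation. ∎

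### 5.2. Extremal pairs

**Proposition 5.2.** *Suppose that equality holds in Proposition 3.2. Then all components of $D$ are marked. The pair is a cap if $(k,k_0)=(1,0)$, a half-link if $(k,k_0)=(2,1)$, and a normal link if $(k,k_0)=(2,0)$.*

*Proof.*

**Step 1: caps.** Let $(k,k_0)=(1,0)$. Equality forces $G$ to be the marked curve, of type $(2,3,7)$. It is ample and meets no other component of $D$, so $D=G$.

Lift the generators and the relation in Lemma 5.1 (1). This gives a hypersurface of degree $42$ in $\mathbb P(1,6,14,21)$. Completing the square in $y$, the cube in $x$ and the seventh power in $t$ brings it to the form (1.1). The parameters are not all zero, because $y^2=x^3+t^7$ is not lc.

**Step 2: contraction of the path.** From now on let $k=2$. The tree $T$ is a path joining the marked curves $C_1,C_2$, where $C_1\subset G$. Let $G_0$ be the sum of the marked curves contained in $G$.

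By (3.1), we have $\theta=\frac4{21}$ on the components of $G_0$ and $\theta=0$ on all other curves. Consequently:

- Each component $C$ of $G_0$ has type $(2,3,7)$, with $m(C)=1$ and $L\cdot C=\frac16$.
- $G=G_0+R$, where $R=\pi_*A$ is reduced and shares no component with $D$.
- $L\cdot\Gamma=0$ for every component $\Gamma$ of $\pi^*G$ outside $G_0$.

The curves $C_1$ and $C_2$ are disjoint, so the path has interior vertices. By (3.2), each interior curve is smooth and rational. It meets the rest of $B^+$ only in its two neighbors, once each and transversally. Hence $(S,B^+)$ is lc.

By log abundance for surfaces, the nef and big divisor $L=K_S+B^+$ is semiample. It contracts exactly the interior of $T$ and the $\pi$-exceptional curves. Here we use that an exceptional curve outside $\pi^*G$ is disjoint from $\pi^*G$.

We obtain a morphism $\mu\colon Y\to\overline Y$ that contracts $R$ to a point $P$. The pair $(\overline Y,\overline D=\mu_*D)$ is stable, and
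$$\mu^*(K_{\overline Y}+\overline D)=K_Y+D+R.$$
Since $\frac16-\frac1{42}=\frac17$, the path leaves each component of $G_0$ at its point of order $7$. On the image of that component, the different has coefficients $\frac12,\frac23,1$, the last one at $P$.

The divisor $\overline G=\mu_*G_0\sim K_{\overline Y}+\overline D$ is ample. An unmarked component of $\overline D$ would have to meet it, and could do so only at $P$. This would give three boundary branches at $P$, which is impossible. Thus $D=C_1+C_2$.

**Step 3: recovering $Y$.** The pair $(\overline Y,\overline D)$ is toric at $P$. The components of $R$ have log discrepancy zero for it, so they are toric valuations. We have $\mu^*\overline G=G+R=G_0+2R$. For a component $\Gamma$ of $R$, it follows that
$$0=\mu^*\overline G\cdot\Gamma=2(K_Y+D)\cdot\Gamma-G_0\cdot\Gamma .$$
Therefore $\Gamma$ meets $G_0$.

Choose coordinates on the lattice of toric valuations so that the second coordinate is the order of vanishing of $\overline G$, which is Cartier at $P$. We may take $C_1=(0,1)$. Then $C_2=(1,0)$ if $k_0=1$, and $C_2=(\ell,1)$ for some $\ell\ge1$ if $k_0=0$. All components of $R$ have second coordinate $2$.

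The cone adjacent to $C_1$ has index $7$, so the adjacent ray is $(7,2)$. If $k_0=1$, this is the only exceptional ray. If $k_0=0$, the ray adjacent to $C_2$ is $(2\ell-7,2)$, possibly equal to $(7,2)$, and there are no others. In this case $\ell\ge7$, and $P$ is an $A_{\ell-1}$ singularity. In both cases, $Y$ is determined by $(\overline Y,\overline D,\overline G)$.

**Step 4: half-links.** Let $k_0=1$. By Lemma 5.1 (2), $\overline Y=\mathbb P(1,2,3)$ and $\overline G=\{z=0\}$. The curve $\mu_*C_2$ is anticanonical and avoids the two singular points. Its equation can therefore be put in the Weierstrass form $f$. Log canonicity gives $(b_4,b_6)\ne(0,0)$. By Step 3, $Y$ is a half-link.

**Step 5: normal links.** Let $k_0=0$. By Lemma 5.1 (3), $\overline Y\subset\mathbb P(1,2,3,6)$ is given by
$$uv=z^jq,\qquad v=f-u,$$
with $j\ge1$. Here $f,q\in\mathbb C[z,x,y]$ have degrees $6$ and $12-j$, and $f\equiv y^2-x^3 \pmod z$.

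Suppose that $j\le6$. Then $q(P)=0$, since otherwise $P$ would be of type $A_{j-1}$, contradicting $\ell\ge7$. So $q=fh+zq'$ for some $h,q'$, and
$$(u-z^jh)(v-z^jh)=z^{j+1}q'+z^{2j}h^2.$$
This gives an equation of the same shape with $j$ increased by one and $f$ replaced by $f-2z^jh$.

We may thus assume $j=7$. After a graded change of $x$ and $y$ that puts $f$ in Weierstrass form, the equation is (1.2). We have $q\ne0$ because $\overline Y$ is irreducible. The link with these parameters also attains equality in Proposition 3.2, and has the same contraction. By Step 3 it is isomorphic to $(Y,D)$. ∎

### 5.3. Result

*Proof of Theorem 1.3.* One direction is Corollary 4.3. Conversely, let $X$ attain equality. By the proof of Theorem 1.2, $X$ is reducible, its dual graph is a tree, and every component attains equality in Proposition 3.2. All valences are at most two, so the graph is a path. By Proposition 5.2, its ends are caps and its other vertices are normal links or half-links.

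The only boundary curves not of type $(2,3,7)$ are the Weierstrass curves of the half-links. So the half-links are glued in pairs along these curves. The gluing preserves the different. It therefore respects the points at infinity, which have coefficient $\frac12$, and the preimages of the nodes, if any. Such an isomorphism is induced by a rescaling of the coordinates, which extends to the half-links. Each pair is thus a link with $q=0$, and $X$ is a chain. ∎

## 6. The moduli space

**Lemma 6.1.** *Two caps, or two links, are isomorphic as pairs if and only if their parameters define the same point of $\mathbb P_{\rm cap}$, or of $\mathbb P_{\rm link}$.*

*Proof.* Rescaling $z$ rescales the parameters with the stated weights. This proves the "if" part.

An isomorphism of caps induces an isomorphism of log canonical rings, and so a graded change of the variables $z,t,x,y$. The form (1.1) has no term linear in $y$, no term in $x^2$ and no term $t^6z^6$. The change of variables is therefore diagonal. It preserves $y^2-x^3-t^7$ up to a scalar. Modulo the grading action, it is a rescaling of $z$.

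A link with $q=0$ determines its pointed Weierstrass curve, and hence $(b_4:b_6)$.

For a link with $q\ne0$, we have $H^0(K_Y+D)\subset H^0(\overline Y,\mathcal O(1))=\mathbb Cz$. So $R$ is intrinsic, and an isomorphism of links descends to the hypersurfaces
$$s^2=f^2-4z^7q,\qquad s=u-v.$$
It preserves the subring $\mathbb C[z,x,y]$, which is generated in degrees at most three. It also preserves $s$ up to a scalar. The polynomial $f^2-4z^7q$ determines $f$ up to sign, because $z\nmid f$ and $\deg f<7$. The isomorphism thus carries one Weierstrass form to a multiple of the other. Again it is a rescaling of $z$ modulo the grading action. ∎

*Proof of Theorem 1.4.* Put
$$U=(\mathbb A^{11}\setminus0)\times(\mathbb A^7\setminus0)^{p-2}\times(\mathbb A^{11}\setminus0).$$
The equations define flat projective families of blocks $(\mathcal Y_i,\mathcal D_i)\to U$. For links, flatness holds because the equation has weight exactly $14$ at $P$ for all parameters. By Section 4, $K_{\mathcal Y_i/U}+\mathcal D_i$ is $\mathbb Q$-Cartier and relatively ample.

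Each component of $\mathcal D_i$ is a $\mathbb P^1$-bundle with three disjoint labelled sections. So it is canonically isomorphic to $\mathbb P^1\times U$. Glue the families along these subschemes. Since they are flat over $U$, the pushout $\mathcal X\to U$ is flat and its fibers are the chains.

For sufficiently divisible even $n$, the residue maps identify the restrictions of the line bundles $n(K_{\mathcal Y_i/U}+\mathcal D_i)$ to the gluing loci. These bundles glue to a relatively ample line bundle. It agrees with $\omega_{\mathcal X/U}^{\otimes n}$ off a finite subset of each fiber. Hence $\mathcal X\to U$ is a stable family.

The moduli morphism of this family is invariant under rescaling each factor. It is also invariant under $\iota$, since $u\leftrightarrow v$ interchanges the two boundary curves of any link. It therefore factors through the normal projective variety
$$Q=\bigl(\mathbb P_{\rm cap}\times\mathbb P_{\rm link}^{\,p-2}\times\mathbb P_{\rm cap}\bigr)/\iota .$$
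Cutting a chain along its double curves of type $(2,3,7)$ recovers its sequence of blocks up to reversal. By Lemma 6.1, the morphism is injective on $Q$. By Theorem 1.3, its image is $N_p$. So $N_p$ is closed and irreducible.

By base change, a section defining a canonical curve extends to the nearby fibers of any stable family. By upper semicontinuity of fiber dimension, it vanishes on no component of those fibers. Thus $N_p$ is also open.

Finally, $Q\to(N_p)_{\rm red}$ is finite and bijective, hence birational, and so it is the normalization. The dimension is $2\cdot10+6(p-2)=6p+8$. ∎

## 7. Stable surfaces without a canonical curve

*Proof of Theorem 1.5 (1).* We have $\frac{4p_g-7}{21}\ge\frac{p_g}{42}$ for $p_g\ge2$, with equality only for $p_g=2$. If $X$ has a canonical curve, the assertion therefore follows from Theorems 1.2 and 1.3.

Otherwise $X$ is reducible and $\mathcal G'\ne\mathcal G$. Let $\nu$ be the number of connected components of $\mathcal G'$. Each of them is joined by at least one edge to a vertex outside $\mathcal G'$. Hence
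$$\sum_{i\in\mathcal G'}(k_i-2)\ge2b_1(\mathcal G')-\nu.$$
The components of $X$ outside $\mathcal G'$ have positive volume. Proposition 3.2 and Lemma 3.5 now give
$$K_X^2>\frac4{21}p_g(X)-\frac\nu6.$$

Every canonical form has zero residue along the edges leaving $\mathcal G'$. Its restriction to any one connected component of $\mathcal G'$ thus extends by zero to $X$. So $\nu\le p_g(X)$, and $K_X^2>p_g(X)/42$. ∎

**Proposition 7.1.** *There is a stable pair $(Y,D)$ with three boundary curves of type $(2,3,7)$ such that $(K_Y+D)^2=\frac1{10}$ and $H^0(K_Y+D)=0$.*

*Proof.* Take four general lines $L_1,\dots,L_4$ in $\mathbb P^2$. Let $Z\to\mathbb P^2$ be the toroidal morphism extracting the following six monomial valuations. The divisor $E_{ij}$ lies over $L_i\cap L_j$.

| Divisor | $E_{14}$ | $E_{24}$ | $E_{13}$ | $E_{23}$ | $E_{12}$ | $E_{21}$ |
|---|---|---|---|---|---|---|
| $(\operatorname{ord}L_i,\operatorname{ord}L_j)$ | $(1,2)$ | $(1,2)$ | $(2,3)$ | $(7,3)$ | $(7,8)$ | $(7,8)$ |
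| $E_{ij}^2$ | $-\frac12$ | $-\frac12$ | $-\frac16$ | $-\frac1{21}$ | $-\frac8{105}$ | $-\frac8{105}$ |

The only two exceptional curves that meet are the last two, with $E_{12}\cdot E_{21}=\frac1{15}$.

On $Z$, each of $L_1,L_2$ passes through points of orders $2,3,7$, and $L_3$ passes through points of orders $2,7$. The curve $L_4$ is a $(-3)$-curve in the smooth locus. It meets $L_3$ transversally and is disjoint from $L_1$ and $L_2$. Contract it to obtain $Y$, and put $D=L_1+L_2+L_3$. Then $(Y,D)$ is plt, and all three boundary curves have type $(2,3,7)$.

Let $\ell$ be the pullback to $Z$ of the class of a line. The pullback of $K_Y+D$ is
$$H_Z=K_Z+L_1+L_2+L_3+\tfrac23L_4\equiv\tfrac23\ell-\tfrac13(E_{14}+E_{24})-E_{13}-E_{23}-E_{12}-E_{21}.$$
It has degree $\frac1{42}$ on $L_1,L_2,L_3$, degree zero on $L_4$, and positive degree on each $E_{ij}$.

Represent $\frac23\ell$ by the pullback of $\frac16L_1+\frac1{12}L_2+\frac14L_3+\frac16L_4$. Its orders along the six exceptional curves are
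$$\tfrac12,\quad\tfrac5{12},\quad\tfrac{13}{12},\quad\tfrac43,\quad\tfrac{11}6,\quad\tfrac{23}{12}.$$
So $H_Z$ is equivalent to an effective divisor whose support is the entire preimage of the four lines. The complement of this support is affine. Hence $H_Z$ is positive on every curve other than $L_4$, and $K_Y+D$ is ample. Its volume is
$$\frac49-\frac19-\frac16-\frac1{21}-\frac2{105}=\frac1{10}.$$

A section of $K_Y+D$ gives a $2$-form on $Z$ with at most simple poles along $L_1,L_2,L_3$ and no other poles. It must be a multiple of the invariant form on the torus $\mathbb P^2\setminus(L_1\cup L_2\cup L_3)$. That form has a pole along $E_{13}$, so the section is zero. ∎

*Proof of Theorem 1.5 (2).* Choose a tree with $p$ leaves and $p-2$ trivalent vertices. Put a cap at each leaf and the pair of Proposition 7.1 at each trivalent vertex. Gluing along the edges gives a stable surface with
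$$K^2=\frac p{42}+\frac{p-2}{10}=\frac{13p-21}{105}.$$
Each cap carries a one-dimensional space of log canonical forms, all with zero residue. The other components carry none. Hence $p_g=p$. ∎
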